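\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Marcinkiewicz integrals on measurable sets]{Marcinkiewicz integrals on measurable sets and differentiability almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The space $W^{1,p}(\R^n)$ is characterized by the integrability of a Marcinkiewicz type square function built from averages over balls (Alabern, Mateu and Verdera) or over spheres (Haj{\l}asz and Liu). We show that this characterization can be localized to measurable sets. In particular, a locally integrable function is approximately differentiable at almost every point where the square function is finite, and the pointwise theorem of Marcinkiewicz, Stein and Zygmund extends to these square functions. We also prove a version for derivatives of all orders, a local Fatou theorem for the heat equation that assumes boundedness only on vertical segments, and Plessner's theorem on conjugate series for spherical partial sums in every dimension.
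\end{abstract}

\maketitle

\section{Introduction}

Marcinkiewicz \cite{Mar} devised the integral
\begin{equation}\label{e1}
\int_0^\delta |f(x+t)+f(x-t)-2f(x)|^2\,\frac{dt}{t^3}
\end{equation}
as a test for differentiability, and two theories have grown out of it. The global theory consists of norm inequalities, beginning with those of Zygmund and Waterman. The local theory asks what happens on a given measurable set, when nothing is known outside it. Marcinkiewicz proved that \eqref{e1} is finite at almost every point of differentiability, and Stein and Zygmund \cite{SZ} found the converse.

Write $g_B$ for the average of $g$ over $B$, and let $\|g\|_{q,B}=((|g|^q)_B)^{1/q}$, with the essential supremum if $q=\infty$. A function $f$ is \emph{$L^q$-differentiable} at $x$ if $\|f-\ell\|_{q,B(x,r)}=o(r)$ for an affine function $\ell$ with $\ell(x)=f(x)$. For continuous $f$ and $q=\infty$ this is ordinary differentiability.

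\begin{theorem}[\cite{Mar,SZ}]\label{TSZ}
A function $f\in L^2_{\rm loc}(\R)$ is $L^2$-differentiable a.e.\ in a measurable set $E$ if and only if \eqref{e1} is finite a.e.\ in $E$.
\end{theorem}

In higher dimensions Alabern, Mateu and Verdera \cite{AMV} and Haj{\l}asz and Liu \cite{HL} introduced, respectively, the square functions
$$
Sf(x)=\Big(\int_0^\infty|f(x)-f_{B(x,t)}|^2\frac{dt}{t^3}\Big)^{1/2},\qquad
Tf(x)=\Big(\int_0^\infty|f(x)-f_{S(x,t)}|^2\frac{dt}{t^3}\Big)^{1/2},
$$
where $S(x,t)=\partial B(x,t)$. They established the global theory.

\begin{theorem}[\cite{AMV,HL}]\label{THL}
Let $1<p<\infty$ and $f\in L^p(\R^n)$. Each of the conditions $Sf\in L^p$ and $Tf\in L^p$ is equivalent to $f\in W^{1,p}(\R^n)$, and $\|Sf\|_p\approx\|Tf\|_p\approx\|\nabla f\|_p$.
\end{theorem}

Since $f_{B(x,t)}=n\int_0^1f_{S(x,\rho t)}\rho^{n-1}d\rho$, Minkowski's inequality gives $Sf\le Tf$, also when both integrals are restricted to $(0,\delta)$. Thus a hypothesis on $Sf$ is weaker than the same hypothesis on $Tf$.

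Theorem~\ref{THL} has been extended to many function spaces, see for example \cite{DGYY,Sato}, but as far as we know there has been no local theory for $S$ or $T$. The local theorem in $\R^n$ of \cite[Chapter~VIII]{St} uses the mean of $|f(x+y)+f(x-y)-2f(x)|^2$ over a sphere; see \cite{CNSV,Nic} for related results. That quantity controls the size of $f$ near $E$, and the proof starts from this control. In $Sf$ and $Tf$ the average is taken first. It may therefore hide very large oscillations of $f$ in the holes of $E$, as the example in Section~\ref{S7} shows.

Our main result says that no information outside $E$ is needed. For a measurable set $E\subset\R^n$ and $0<\eta<1$ let
$$
E_\eta=\{x:\ |B(x,r)\setminus E|\le\eta|B(x,r)|\ \text{ for all } r>0\}.
$$
This set is closed, it is contained in $E$ up to a null set, and the maximal theorem gives
\begin{equation}\label{e2}
|\R^n\setminus E_\eta|\le C(n)\eta^{-1}|\R^n\setminus E|.
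\end{equation}

\begin{theorem}\label{T1}
There is $\eta=\eta(n)\in(0,1)$ with the following property. Let $1<p<\infty$, let $E\subset\R^n$ be measurable, and let $f\in L^r(\R^n)$ for some $1\le r\le\infty$. If $Sf\in L^p(E)$, then there is $h\in W^{1,p}_{\rm loc}(\R^n)$ such that
$$
h=f\ \text{ a.e.\ in }E_\eta
\qquad\text{and}\qquad
\|\nabla h\|_{L^p(\R^n)}\le C(n,p)\|Sf\|_{L^p(E)}.
$$
\end{theorem}

The case $E=\R^n$ is the lower bound in Theorem~\ref{THL}. The general case yields the local theory.

\begin{theorem}\label{T2}
Let $f\in L^1_{\rm loc}(\R^n)$, and let $E$ be the set of points $x$ such that
\begin{equation}\label{e3}
\int_0^\delta|f(x)-f_{B(x,t)}|^2\,\frac{dt}{t^3}<\infty\quad\text{for some }\delta>0.
\end{equation}
\begin{enumerate}
\item[(a)] $f$ is approximately differentiable a.e.\ in $E$.
\item[(b)] Let $1\le q\le\infty$. Up to a null set, the points of $L^q$-differentiability of $f$ are exactly the points $x\in E$ at which
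\begin{equation}\label{e4}
\|f(x+\cdot)+f(x-\cdot)-2f(x)\|_{q,B(0,r)}=O(r)\quad\text{as }r\to0.
\end{equation}
If $q\ge2$, the same is true with spheres in place of balls in \eqref{e3}.
\end{enumerate}
\end{theorem}

For $n=1$ and $q=2$ the spherical form of \eqref{e3} implies \eqref{e4}, so Theorem~\ref{T2} contains Theorem~\ref{TSZ}. For $n\geq2$ condition \eqref{e4} cannot be omitted.

Theorem~\ref{T5} extends part (a) to derivatives of all orders. For instance, if $f_{B(x,t)}-f(x)=O(t^2)$ at each point of a bounded measurable set, then $f$ agrees with a $C^2$ function on all of that set but a part of arbitrarily small measure. This is a counterpart, for the generalized Laplacian, of the theorem of Marcinkiewicz and Zygmund \cite{MZ} on symmetric derivatives.

These results come from a property of the heat equation. Let $G_s(y)=(4\pi s)^{-n/2}e^{-|y|^2/4s}$. A function $u(y,s)$ has a \emph{parabolic limit} at $x$ if it tends to a finite limit as $s\to0$ in each of the regions $|y-x|\le a\sqrt s$, $a>0$.

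\begin{theorem}\label{T3}
Let $f$ be a tempered distribution and let $u(\cdot,s)=G_s*f$. For almost every $x\in\R^n$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\sup_{0<s<1}|u(x,s)|<\infty$;
\item[(b)] $\int_0^1s|\partial_su(x,s)|^2\,ds<\infty$;
\item[(c)] $u$ has a parabolic limit at $x$.
\end{enumerate}
\end{theorem}

The local Fatou and area theorems of Calder\'on and Stein \cite[Chapter~VII]{St}, and their versions for the heat equation \cite{Hat}, assume information in a cone or a paraboloid above each point. Here (a) and (b) involve only a vertical segment. For harmonic functions this would not suffice. By a theorem of Kahane and Katznelson \cite{KK}, a holomorphic function in the disc with growth $O(1/(1-|z|))$ can have radial limit $0$ a.e.\ on one half of the circle and $1$ a.e.\ on the other. By Privalov's uniqueness theorem it has nontangential limits only on a null set.

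By a \emph{temperature} we mean a solution of $\partial_sv=\Delta v$ in $\R^n\times(0,\infty)$ that is bounded on $\R^n\times[\eps,\infty)$ for each $\eps>0$. Then $v(\cdot,s+t)=G_t*v(\cdot,s)$, and the derivatives of $v$ are temperatures too. Let $\M$ be the centered Hardy--Littlewood maximal operator. The key estimate is the following.

\begin{lemma}\label{Lkey}
There is $\eta=\eta(n)\in(0,1)$ with the following property. Let $v$ be a temperature with $\|v(\cdot,s)\|_\infty=O(s^{-N})$ as $s\to0$ for some $N$. Let $E$ be measurable, $E_\eta\ne\emptyset$, and let $d(y)=\dist(y,E_\eta)$. Then for all $y\in\R^n$, $s>0$, $L>0$ and all multi-indices $\alpha$,
$$
s^{|\alpha|/2}|\partial^\alpha v(y,s)|\le C(n,\alpha,L)\,e^{2d(y)^2/s}\,
\sup_{j\ge1}2^{-jL}\M\big(\chi_Ev(\cdot,2^{-j}s)\big)(y).
$$
\end{lemma}

For $E=\R^n$ this is a maximal estimate of the Peetre and Fefferman--Stein type. In general it is a pointwise, scale invariant relative of the observability inequalities for the heat equation \cite{AEWZ,EV,LR}. The idea of iterating an analytic interpolation inequality along a sequence of times is borrowed from that subject.

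The classical local theory also contains Plessner's theorem: if a trigonometric series converges in a set, then its conjugate converges a.e.\ in that set \cite[Chapter~XIV]{Zyg}. Our last result extends it to spherical convergence. The coefficients are arbitrary.

\begin{theorem}\label{T4}
Suppose that the sums $\sum_{|\nu|\le R}c_\nu e^{i\nu\cdot x}$, $\nu\in\Z^n$, have a finite limit as $R\to\infty$ at each point of a measurable set $E$. Then for every polynomial $Y$ on $\R^n$ the sums
$$
\sum_{0<|\nu|\le R}Y(\nu/|\nu|)\,c_\nu e^{i\nu\cdot x}
$$
have a finite limit a.e.\ in $E$.
\end{theorem}

This covers the Riesz transforms of all orders, for which we know of no earlier result of this kind. For conjugation in a single variable the statement is false already when $n=2$, by an example of Ash and Gluck \cite{AG}.

Throughout, $\eta$ is the constant of Lemma~\ref{Lkey}, $C$ denotes constants that may vary from line to line, and $\nabla$, $\Delta$, $\partial^\alpha$ act in the space variable. We put $H=L^2((0,\infty),ds/s)$, and for $W=W(y,s)$ we write $W_s=W(\cdot,s)$ and $\|W\|_{p,H}=\big\|\,\|W(y,\cdot)\|_H\big\|_{L^p(dy)}$.

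Section~\ref{S2} contains the proof of Lemma~\ref{Lkey}, and Section~\ref{S3} the proofs of Theorems~\ref{T1} and~\ref{T2}. Theorem~\ref{T3} is proved in Section~\ref{S4} and applied to higher derivatives in Section~\ref{S5}. Section~\ref{S6} deals with conjugate series. Examples and a question are collected in Section~\ref{S7}.

\section{Proof of Lemma~\ref{Lkey}}\label{S2}

We need a form of the two constants theorem. Put $\gamma=1/32$.

\begin{lemma}\label{L2}
There is $\eta=\eta(n)\in(0,1)$ with the following property. If $g$ is entire on $\C^n$, $|g(z)|\le A$ for $|z|\le R$, and
$$
|\{y\in B(0,R):|g(y)|>a\}|\le2\eta|B(0,R)|,
$$
then $|g(y)|\le a^{1-\gamma}A^\gamma$ for all $y\in\R^n$ with $|y|\le R/2$.
\end{lemma}

\begin{proof}
We may assume $R=2$, $A=1$ and $0<a<1$. Fix $|y|\le1$, and for a unit vector $\omega$ let $Z_\omega=\{t\in(-1,1):|g(y+t\omega)|>a\}$. We have $\int_{Z_\omega}|t|^{n-1}dt\ge\frac2n(|Z_\omega|/2)^n$. Hence integration in polar coordinates about $y$ shows that $|Z_\omega|\le\delta:=C(n)\eta^{1/n}$ for some $\omega$. The function
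$$
\psi(\zeta)=1+\frac{\log|g(y+\zeta\omega)|}{\log(1/a)},\qquad\zeta\in\C,
$$
is subharmonic, $\psi\le1$ in the closed unit disc, and $\psi\le0$ on $(-1,1)\setminus Z_\omega$. In the upper and in the lower half disc, $\psi$ is therefore at most the harmonic measure of the semicircle plus the half plane Poisson integral of $\chi_{Z_\omega}$. Thus
$$
\psi(\zeta)\le C|\zeta|+\min\{1,\delta/|\operatorname{Im}\zeta|\}.
$$
Averaging over the circle $|\zeta|=\sqrt\delta$ we get
$$
\psi(0)\le C\sqrt\delta+\frac1{2\pi}\int_0^{2\pi}\min\{1,\sqrt\delta/|\sin\theta|\}\,d\theta.
$$
For small $\eta$ the right side is at most $\gamma$, and then $|g(y)|\le a^{1-\gamma}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lkey}]
Fix $x\in E_\eta$ and define
$$
A(s)=\sup_y|v(y,s)|e^{-|y-x|^2/16s},\qquad
m(s)=\sup_{R\ge\sqrt s}\big(\chi_E|v_s|\big)_{B(x,R)}.
$$
The formula $v_s=G_{s/2}*v_{s/2}$ extends $v_s$ to an entire function. For $z=\xi+i\xi'$ it gives
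$$
|v(z,s)|\le\frac{A(s/2)}{(2\pi s)^{n/2}}\int_{\R^n}\exp\Big(\frac{|\xi'|^2-|\xi-y|^2}{2s}+\frac{|y-x|^2}{8s}\Big)dy.
$$
Since $|y-x|^2\le2|\xi-y|^2+2|\xi-x|^2$, we obtain
\begin{equation}\label{e5}
|v(z,s)|\le2^{n/2}A(s/2)\,e^{|z-x|^2/2s},\qquad z\in\C^n.
\end{equation}

Given $y\in\R^n$, let $R=\max\{2|y-x|,\sqrt s\}$. By Chebyshev's inequality and the definition of $E_\eta$, the set where $|v_s|>m(s)/\eta$ occupies at most a fraction $2\eta$ of $B(x,R)$. Lemma~\ref{L2} and \eqref{e5} yield
$$
|v(y,s)|\le C\,m(s)^{1-\gamma}\big(A(s/2)e^{2|y-x|^2/s}\big)^\gamma.
$$
As $2\gamma=1/16$, this means that
\begin{equation}\label{e6}
A(s)\le C_0\,m(s)^{1-\gamma}A(s/2)^\gamma,\qquad C_0=C_0(n)\geq1.
\end{equation}

Suppose that $\Lambda>0$ and $m(2^{-j}s)\le2^{jL}\Lambda$ for all $j\ge1$. Put $a_j=A(2^{-j}s)/(2^{jL}\Lambda)$ and $C_1=2^{\gamma L}C_0$. By \eqref{e6}, $a_j\le C_1a_{j+1}^\gamma$ for $j\geq 1$, and so
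$$
a_1\le C_1^{1/(1-\gamma)}(a_{j+1})^{\gamma^j}.
$$
The growth assumption on $v$ shows that $a_j$ grows at most exponentially, so the upper limit of the last factor is at most $1$. Hence
\begin{equation}\label{e7}
A(s/2)\le C(n,L)\sup_{j\ge1}2^{-jL}m(2^{-j}s).
\end{equation}

Now let $y$ be given, and take $x\in E_\eta$ with $|y-x|=d(y)=d$. Cauchy's estimates on a polydisc of radius $\sqrt s$, together with \eqref{e5}, give
$$
s^{|\alpha|/2}|\partial^\alpha v(y,s)|\le Ce^{d^2/s}A(s/2).
$$
Since $B(x,R)\subset B(y,R+d)$, we also have
$$
m(2^{-j}s)\le\Big(1+\frac{2^{j/2}d}{\sqrt s}\Big)^n\M(\chi_Ev_{2^{-j}s})(y)
\le C2^{jn/2}e^{d^2/s}\M(\chi_Ev_{2^{-j}s})(y).
$$
It remains to apply \eqref{e7} with $L+n/2$ in place of $L$.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S3}

\noindent{\bf Step 1.} From averages to the heat equation.

Let $f\in L^r(\R^n)$ and $u_s=G_s*f$. Writing $G_s$ as a superposition of characteristic functions of balls, we get
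$$
u(x,s)=\int_0^\infty f_{B(x,t)}\,\kappa(t/\sqrt s)\,\frac{dt}t,\qquad\kappa(\rho)=c_n\rho^{n+2}e^{-\rho^2/4}.
$$
We have $s^m\partial_s^m[\kappa(t/\sqrt s)]=\kappa_m(t/\sqrt s)$, where $\kappa_m$ is a polynomial multiple of $\kappa$. If $P$ is a polynomial of degree less than $m$, then $\int_0^\infty P(t^2)\kappa(t/\sqrt s)\,dt/t$ is a polynomial in $s$ of degree less than $m$. Therefore, for $k\ge0$,
\begin{equation}\label{e8}
s^{m-k/2}\Delta^mu(x,s)=\int_0^\infty e(\rho\sqrt s)\,\rho^k\kappa_m(\rho)\,\frac{d\rho}\rho,
\qquad e(t)=\frac{f_{B(x,t)}-P(t^2)}{t^k}.
\end{equation}
Take $k=m=1$ and $P=f(x)$. The inequalities of Minkowski and Cauchy--Schwarz give
\begin{equation}\label{e9}
\|\sqrt s\,\Delta u(x,s)\|_H+\sup_{s>0}\sqrt s\,|\Delta u(x,s)|\le C\,Sf(x).
\end{equation}

\medskip
\noindent{\bf Step 2.} A Littlewood--Paley estimate with Gaussian growth.

We will use the inequality of Fefferman and Stein \cite{FS} in the form
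\begin{equation}\label{e10}
\|\M W_s\|_{p,H}\le C\|W\|_{p,H},\qquad1<p<\infty.
\end{equation}
The next lemma shows that the exponential factor in Lemma~\ref{Lkey} does no harm.

\begin{lemma}\label{L3}
Let $F\ne\emptyset$ be closed, $d=\dist(\cdot,F)$, $K\ge1$, $\theta=1/(40K)$ and $1\le i\le n$. For a measurable function $V$ that is bounded on each set $\R^n\times[a,b]$, $0<a<b<\infty$, define
$$
I^i_{a,b}V=\int_a^bQ_s*V_s\,\frac{ds}s,\qquad Q_s=\sqrt s\,\partial_iG_{\theta s}.
$$
Then for $1<p<\infty$,
$$
\Big\|\sup_{d(x)^2/2\le a<b}|I^i_{a,b}V(x)|\Big\|_{L^p(dx)}\le C(n,p,K)\,\|e^{-Kd^2/s}V\|_{p,H}.
$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $V_s=0$ for $s$ outside a compact subset of $(0,\infty)$. Put $W=e^{-Kd^2/s}V$. We estimate the contributions of $W$ and of $V-W$ separately.

The square function $\varphi\mapsto\|Q_s*\varphi\|_H$ is bounded in $L^{p'}$ by \cite{BCP}. By duality, $w=I^i_{0,\infty}W$ satisfies $\|w\|_p\le C\|W\|_{p,H}$. Moreover
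$$
I^i_{a,\infty}W-G_a*w=\int_a^\infty(Q_s-G_a*Q_s)*W_s\,\frac{ds}s-\int_0^a(G_a*Q_s)*W_s\,\frac{ds}s.
$$
Since $G_a*Q_s=\sqrt s\,\partial_iG_{a+\theta s}$ and $|\nabla^jG_t|\le Ct^{-j/2}G_{2t}$, we have
$$
|G_a*Q_s|\le C\sqrt{s/a}\;G_{2(a+\theta s)},\qquad
|Q_s-G_a*Q_s|\le\frac Cs\int_0^aG_{2(t+\theta s)}\,dt.
$$
Consequently
$$
|I^i_{a,\infty}W|\le\M w+C\int_0^\infty\min\Big\{\frac as,\frac sa\Big\}^{1/2}\M W_s\,\frac{ds}s\le\M w+C\|\M W_s\|_H .
$$
In view of \eqref{e10}, this settles the contribution of $W$.

Let $\beta(y,s)=Kd(y)^2s^{-1}e^{-Kd(y)^2/s}$, so that $\|\beta(y,\cdot)\|_H\le1$ for all $y$. If $s\ge d(x)^2/2$, then $d(y)^2\le2|x-y|^2+4s$, and
$$
|V-W|(y,s)\le\beta e^{2Kd(y)^2/s}|W|\le e^{8K}e^{4K|x-y|^2/s}\beta|W|.
$$
The choice of $\theta$ gives $|Q_s(z)|\le Cs^{-n/2}e^{-5K|z|^2/s}$. Thus the contribution of $V-W$ at $x$ is at most a constant times
$$
J(x)=\int_0^\infty\!\!\int_{\R^n}s^{-n/2}e^{-K|x-y|^2/s}\beta(y,s)|W(y,s)|\,dy\,\frac{ds}s.
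$$
For $\varphi\ge0$, Fubini's theorem and the Cauchy--Schwarz inequality in $H$ yield
$$
\int J\varphi\le C\int\M\varphi(y)\,\|W(y,\cdot)\|_H\,dy\le C\|\varphi\|_{p'}\|W\|_{p,H}.
$$
Hence $\|J\|_p\le C\|W\|_{p,H}$.
\end{proof}

\medskip
\noindent{\bf Step 3.} Construction of $h$.

We may assume that $F=E_\eta$ is not empty. Let $d=\dist(\cdot,F)$, $u_s=G_s*f$ and $V=\sqrt s\,\Delta u$. Lemma~\ref{Lkey} with $v=\Delta u$, $\alpha=0$ and $L=3/2$ gives
$$
e^{-2d(y)^2/s}|V(y,s)|\le C\sum_{j\ge1}2^{-j}\M(\chi_EV_{2^{-j}s})(y).
$$
By \eqref{e9} and \eqref{e10}, it follows that
\begin{equation}\label{e11}
\|e^{-2d^2/s}V\|_{p,H}\le C\|Sf\|_{L^p(E)},\qquad
\sup_{s\ge d(y)^2}|V(y,s)|\le C\M(\chi_ESf)(y).
\end{equation}
Take $K=2$ in Lemma~\ref{L3}. Since $\partial_i\Delta u_{(1+\theta)s}=s^{-1}Q_s*V_s$, we have
$$
\partial_iu_{(1+\theta)b}-\partial_iu_{(1+\theta)a}=(1+\theta)I^i_{a,b}V.
$$
The first term tends to $0$ as $b\to\infty$. Thus Lemma~\ref{L3} and \eqref{e11} show that
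$$
g(y)=\sup_{s\ge d(y)^2}\big(|\nabla u(y,s)|+2\sqrt s\,|\Delta u(y,s)|\big)
$$
satisfies $\|g\|_p\le C\|Sf\|_{L^p(E)}$.

The functions $h_\eps(y)=u(y,\eps+d(y)^2)$ are locally Lipschitz, and $|\nabla h_\eps|\le g$ a.e. As $\eps\to0$ they converge a.e.\ to the function $h$ which equals $f$ in $F$ and $u(y,d(y)^2)$ outside $F$. On each ball $B$ the functions $h_\eps-(h_\eps)_B$ are bounded in $W^{1,p}(B)$, by the Poincar\'e inequality. The convergence a.e.\ then forces $(h_\eps)_B$ to stay bounded as $\eps\to0$. By weak compactness, $h\in W^{1,p}_{\rm loc}$ and $\|\nabla h\|_p\le\|g\|_p$. This proves Theorem~\ref{T1}.

\medskip
\noindent{\bf Step 4.} Approximate differentiability.

The following principle will be used twice.
\begin{quote}
$(*)$ Let $N\subset E$, where $E$ is measurable. Suppose that for all small $\delta$ the outer measure of $N\cap B$ is at most $C\delta|B|$ whenever $B$ is a ball with $|B\setminus E|<\delta|B|$. Then $|N|=0$.
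\end{quote}
Indeed, the outer density of $N$ is $0$ at every density point of $E$, while it is $1$ at almost every point of $N$.

Let $f$ and $E$ be as in Theorem~\ref{T2}, and let $B$ be an open ball with $|B\setminus E|<\delta|B|$. Put $f_0=f\chi_B$. Then $Sf_0<\infty$ in $E\cap B$, and
$$
Sf_0(x)\le C\|f_0\|_1\dist(x,B)^{-n-1}\qquad\text{for }x\notin\overline B.
$$
Hence for large $\lambda$ the set $E'=\{Sf_0\le\lambda\}$ satisfies $|\R^n\setminus E'|<\delta|B|$, and $Sf_0\in L^2(E')$. By Theorem~\ref{T1} and \eqref{e2}, $f$ coincides with a Sobolev function in $B$ outside a set of measure at most $C(n)\delta|B|$.

Sobolev functions are approximately differentiable a.e.\ \cite[Section~6.1]{EG}, and this property passes to $f$ at almost every point of the coincidence set. Part (a) of Theorem~\ref{T2} now follows from $(*)$.

\medskip
\noindent{\bf Step 5.} Differentiability in $L^q$.

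Once (a) is known, part (b) follows by the classical splitting and desymmetrization arguments; compare \cite[Chapter~VIII]{St}. By Whitney's theorem \cite[3.1.16]{Fed}, a measurable set in which $f$ is approximately differentiable is, up to a null set, a countable union of compact sets $F$ such that
$$
f=g+b,\qquad g\in C^1_0(\R^n),\qquad b=0\text{ in }F.
$$
Passing to smaller compact sets, we can make any pointwise $O(r)$ hypothesis uniform in $F$.

Suppose first that \eqref{e3} and \eqref{e4} hold. By (a) we may work on such a set $F$, with
$$
\|b(x+\cdot)+b(x-\cdot)\|_{q,B(0,r)}\le C_1r\qquad\text{for }x\in F,\ r<r_0.
$$
Let $B$ be a ball of radius $r<r_0$ with $|B\setminus F|\le2^{-n-2}|B|$. For each $y\in B$, at least half of the points $z\in B$ satisfy $z\in F$ and $(y+z)/2\in F$. For these $z$ we have $b(y)=b(y)+b(z)$. The substitution $y=x+w$, $z=x-w$ gives, for $q<\infty$,
$$
\frac{|B|}2\int_B|b|^q\le2^n\int_{F\cap B}\int_{|w|<r}|b(x+w)+b(x-w)|^q\,dw\,dx\le2^n|B|^2(C_1r)^q.
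$$
Thus $\|b\|_{q,B}\le2^{n+1}C_1r$. For $q=\infty$ the same follows in the limit.

Almost all of $F$ is therefore covered by countably many compact sets $F'\subset F$ such that this estimate holds for all balls centered in $F'$ of radius less than some $r(F')$. Let $x\in F'$ be a density point of $F'$, and let $0<\eps<1$. For small $r$ the ball $B(x,r)$ is covered by $C\eps^{-n}$ balls of radius $\eps r$ centered in $F'$, so $\|b\|_{q,B(x,r)}\le C\eps r$. Hence $f$ is $L^q$-differentiable at $x$.

Conversely, $L^q$-differentiability implies \eqref{e4} and approximate differentiability. It remains to verify \eqref{e3} when $q=1$, and its spherical form when $q=2$. We may work on a set $F$ as above, with $\|b\|_{q,B(x,r)}\le Cr$ for $x\in F$ and $r<r_0$. By Theorem~\ref{THL}, $Sg\le Tg<\infty$ a.e.

Let $d=\dist(\cdot,F)$. Each small Whitney cube $Q$ of $\R^n\setminus F$ lies in a ball of comparable size centered in $F$, so $\int_Q(|b|/d)^q\le C|Q|$. Thus for small $\delta$,
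$$
\int_F\int_{B(x,\delta)}\frac{|b(y)|^q}{|x-y|^{n+q}}\,dy\,dx\le C\int_{0<d<\delta}\Big(\frac{|b|}d\Big)^q<\infty.
$$
If $q=2$, the inner integral dominates $\int_0^\delta|b_{S(x,t)}|^2t^{-3}dt$. If $q=1$, it dominates $\int_0^\delta|b_{B(x,t)}|t^{-2}dt$, and $|b_{B(x,t)}|\le Ct$. In both cases the required integral is finite a.e.\ in $F$. This proves Theorem~\ref{T2}.

\section{Boundary behavior of temperatures}\label{S4}

Every solution $w$ of the heat equation satisfies the interior estimate
\begin{equation}\label{e12}
s^{|\alpha|}|\partial^\alpha w(y,s)|^2\le Cs^{-n/2-1}\int_{s/2}^s\int_{B(y,\sqrt s)}|w(y',s')|^2\,dy'\,ds'.
\end{equation}
The next lemma is a version of the area theorem for temperatures, compare \cite{Hat}. It requires no polynomial bound as $s\to0$.

\begin{lemma}\label{L4}
Let $u$ be a temperature, let $F\neq\emptyset$ be compact, and let $d=\dist(\cdot,F)$.
\begin{enumerate}
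\item[(i)] If $|u|\le Ce^{Kd^2/s}$ for $0<s\le1$ and some $K$, then for some $K'$,
$$
\int_0^1\!\!\int_{\R^n}e^{-K'd^2/s}\big(|\nabla u|^2+s|\nabla^2u|^2\big)\,dy\,ds<\infty.
$$
\item[(ii)] If $\int_0^1\int_{\R^n}e^{-2Kd^2/s}|\nabla u|^2\,dy\,ds<\infty$ for some $K$, then $u$ has a parabolic limit at almost every point of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $u$ is real and $K\ge1$.

(i) Let $\omega=e^{-(2K+1)d^2/s}$. Integration by parts gives
\begin{align*}
\frac d{ds}\int\omega u^2
&=\int u^2\partial_s\omega-2\int\omega|\nabla u|^2-2\int u\nabla\omega\cdot\nabla u\\
&\le-\int\omega|\nabla u|^2+\int\Big(\partial_s\omega+\frac{|\nabla\omega|^2}\omega\Big)u^2\\
&\le-\int\omega|\nabla u|^2+C\int\frac{d^2}{s^2}e^{-d^2/s}.
\end{align*}
Also $\omega u^2\le Ce^{-d^2}$ for $s\le1$. Integrating over $(\eps,1)$ and letting $\eps\to0$, we get
$$
\int_0^1\!\!\int\omega|\nabla u|^2\le C\int e^{-d^2}<\infty.
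$$
On the domain of integration in \eqref{e12} we have $d(y')^2/s'\le4d(y)^2/s+4$, so $\omega(y,s)^4\le C\omega(y',s')$. Hence \eqref{e12} with $w=\nabla u$ and Fubini's theorem give $\int_0^1\int\omega^4s|\nabla^2u|^2<\infty$.

(ii) Let $V^i=\sqrt s\,\partial_iu$ for $s<\eps$, and $V^i=0$ otherwise. With the notation of Lemma~\ref{L3},
$$
u_{(1+\theta)b}-u_{(1+\theta)a}=(1+\theta)\sum_{i=1}^nI^i_{a,b}V^i,\qquad0<a<b<\eps.
$$
By that lemma, the $L^2(F)$ norm of $\sup_{s,s'<\eps}|u_s-u_{s'}|$ tends to $0$ with $\eps$. Thus $\lim_{s\to0}u(x,s)$ exists a.e.\ in $F$.

By Fubini's theorem, almost every $x\in F$ satisfies
$$
\int_0^1\!\!\int_{|y-x|<a\sqrt s}|\nabla u|^2s^{-n/2}\,dy\,ds<\infty\qquad\text{for all }a>0.
$$
At such a point, \eqref{e12} shows that $\sqrt s\,\nabla u$ has parabolic limit $0$. So the vertical limit of $u$ is a parabolic limit.
\end{proof}

We prove Theorem~\ref{T3} together with the following proposition. Its case $k=0$, $m=1$ is the implication from (b) to (c).

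\begin{proposition}\label{P1}
Let $u$ be as in Theorem~\ref{T3}, and let $k\ge0$ and $m>k/2$ be integers. Then $\nabla^ku$ has a parabolic limit at almost every point $x$ where
\begin{equation}\label{e13}
\int_0^1|s^{m-k/2}\Delta^mu(x,s)|^2\,\frac{ds}s<\infty.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T3} and Proposition~\ref{P1}]
Clearly (c) implies (a). So we have to prove the proposition, and that (a) implies (b) a.e. Let $\Phi u(x)$ denote either the supremum in (a) or the integral in \eqref{e13}, and let $E_0=\{\Phi u<\infty\}$.

We first localize. Let $B$ be an open ball with $|B\setminus E_0|<\delta|B|$. Choose $\zeta\in C_0^\infty(B)$ equal to $1$ in an open ball $B'$ such that $|B\setminus(B'\cap E_0)|<\delta|B|$. All derivatives of $G_s*((1-\zeta)f)$ are $O(s^N)$ for every $N$, locally uniformly in $B'$. Therefore replacing $f$ by $\zeta f$ changes neither the hypotheses nor the conclusions at the points of $B'$.

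After this replacement, Lemma~\ref{Lkey} applies to $u$ and its derivatives. Outside $B$ these functions are $O(s^N(1+|y|)^{-N})$ for $s\le1$ and every $N$. For large $\lambda$ the set $E=\{\Phi u\le\lambda\}$ thus satisfies $|\R^n\setminus E|<\delta|B|$, and $\Phi u$ is bounded and integrable on $E$.

Let $F=E_\eta\cap\overline B$ and $d=\dist(\cdot,F)$. By \eqref{e2}, $|B\setminus F|\le C(n)\delta|B|$. In view of $(*)$, it suffices to prove the conclusions a.e.\ in $F$. Lemma~\ref{Lkey} remains true with the present function $d$, because $F\subset E_\eta$.

If $\Phi u$ is the supremum in (a), then Lemma~\ref{Lkey} gives $|u|\le Ce^{2d^2/s}$ for $s\le1$. By Lemma~\ref{L4}(i), $\int_F\int_0^1s|\Delta u|^2\,ds\,dx<\infty$. So (b) holds a.e.\ in $F$.

Now let $\Phi u$ be the integral in \eqref{e13}. Put $\omega=e^{-2d^2/s}$, and let $\|\cdot\|$ be the norm of $L^2(\R^n\times(0,1),dy\,ds/s)$. Apply Lemma~\ref{Lkey} with $v=\Delta^mu$, $|\alpha|=k+1$ and $L=m+1$. Since $\M$ is bounded in $L^2$, we get
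$$
\|\omega s^{m+1/2}\partial_s^m\nabla^{k+1}u\|<\infty.
$$
The weight $\omega\le1$ is nondecreasing in $s$. Hence the formula $\varphi(y,s)=\varphi(y,1)-\int_s^1\partial_t\varphi(y,t)\,dt$ and Hardy's inequality give, for $b>0$,
$$
\|\omega s^b\varphi\|\le C\|\varphi(\cdot,1)\|_2+b^{-1}\|\omega s^{b+1}\partial_s\varphi\|.
$$
We use this $m$ times, noting that $u(\cdot,1)$ is a Schwartz function, and obtain $\|\omega s^{1/2}\nabla^{k+1}u\|<\infty$. By Lemma~\ref{L4}(ii), $\nabla^ku$ has a parabolic limit a.e.\ in $F$.
\end{proof}

\section{Derivatives of higher order}\label{S5}

The averages of a smooth function have an expansion in even powers of the radius. The next theorem is a converse, valid on any bounded measurable set. It is a local counterpart of the higher order results of \cite{AMV}.

\begin{theorem}\label{T5}
Let $f\in L^1_{\rm loc}(\R^n)$, let $E$ be bounded and measurable, and let $k\ge1$ be an integer. Suppose that for each $x\in E$ there is a polynomial $P$ of one variable, of degree less than $k/2$, such that the function
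$$
e(t)=t^{-k}\big(f_{B(x,t)}-P(t^2)\big)
$$
is bounded on $(0,1)$ if $k$ is even, and belongs to $L^2((0,1),dt/t)$ if $k$ is odd. Then for every $\eps>0$ there is $g\in C^k(\R^n)$ with $|\{x\in E:f(x)\ne g(x)\}|<\eps$.
\end{theorem}

\begin{proof}
We may assume that $f$ has compact support. Then $e(t)=O(1/t)$ as $t\to\infty$, so the hypothesis on $e$ holds on all of $(0,\infty)$. Let $u_s=G_s*f$.

If $k$ is odd, \eqref{e8} gives \eqref{e13} in $E$ with $m=(k+1)/2$. If $k$ is even, \eqref{e8} shows that $\Delta^{k/2}u(x,\cdot)$ is bounded for $x\in E$. Theorem~\ref{T3}, applied to $\Delta^{k/2}f$, then gives \eqref{e13} a.e.\ in $E$ with $m=k/2+1$. In both cases Proposition~\ref{P1} shows that $\nabla^ku$ has a parabolic limit at almost every $x\in E$.

We claim that for each such $x$ there is a polynomial $\Pi_x$ of degree at most $k$ with
\begin{equation}\label{e14}
u(y,s)-G_s*\Pi_x(y)=o(s^{k/2}).
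\end{equation}
Here and below, the estimates are uniform in each region $|y-x|\le a\sqrt s$.

If $\Pi$ is a polynomial of degree $j$, then $G_s*\Pi$ has the same space derivatives of order $\ge j$ as $\Pi$. Subtracting such a function, we may assume that $\nabla^ku=o(1)$. Suppose that $j<k$ and $\nabla^{j+1}u=o(s^{(k-j-1)/2})$. By \eqref{e12},
$$
\partial_s\nabla^ju=\Delta\nabla^ju=o(s^{(k-j)/2-1}),
$$
so $\nabla^ju(x,s)$ converges as $s\to0$. Another subtraction makes the limit zero, and then $\nabla^ju=o(s^{(k-j)/2})$. Descending to $j=0$ we obtain \eqref{e14}.

The coefficients $\partial^\alpha\Pi_x(x)=\lim_{s\to0}\partial^\alpha u(x,s)$ are measurable in $x$, and $\Pi_x(x)=f(x)$ a.e. By Egorov's theorem there is a compact set $F\subset E$ with $|E\setminus F|<\eps$, on which $\Pi_x(x)=f(x)$ and \eqref{e14} holds uniformly in $x$ for $a=2$.

Let $x,x'\in F$ and $r=|x-x'|$. Then $G_{r^2}*(\Pi_x-\Pi_{x'})=o(r^k)$ in $B(x,r)$. Convolution with $G_1$ is invertible on the polynomials of degree at most $k$, so by scaling
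$$
\partial^\alpha(\Pi_x-\Pi_{x'})(x)=o(r^{k-|\alpha|}),\qquad|\alpha|\le k,
$$
uniformly in $x,x'\in F$. Whitney's extension theorem provides $g\in C^k(\R^n)$ with $g=f$ in $F$.
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{S6}

Since the coefficients are not assumed to be tempered, Lemma~\ref{Lkey} is not available. We replace it by a Bernstein inequality on measurable sets, of a kind that in one variable goes back to Privalov.

\begin{lemma}\label{L5}
Let $E\subset\R^n$ be compact. For almost every $x\in E$ there is a constant $C(x)$ such that
\begin{equation}\label{e15}
|P(z)|\le e^{C(x)R|z-x|}\sup_E|P|,\qquad z\in\C^n,
\end{equation}
for all $R$ and all trigonometric polynomials $P$ with frequencies $|\nu|\le R$.
\end{lemma}

\begin{proof}
Let first $n=1$. We may assume $|E|>0$. Let $\mu$ be the equilibrium measure of $A=\{e^{ix}:x\in E\}$, and let
$$
g(w)=\int\log|w-\xi|\,d\mu(\xi)-\log\operatorname{cap}A
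$$
be the Green function. It is subharmonic and nonnegative, and it vanishes a.e.\ in $A$. Every polynomial $Q$ of degree $N$ satisfies $|Q|\le e^{Ng}\sup_A|Q|$; see \cite[Theorems~3.3.4 and~5.5.7]{Ran}. Hence
$$
|P(z)|\le\exp\big(R|\operatorname{Im}z|+2Rg(e^{iz})\big)\sup_E|P|.
$$

For almost every $\xi\in A$ we have $g(\xi)=0$ and, by the maximal theorem, $\mu(B(\xi,r))\le C(\xi)r$ for all $r$. The mean of $g$ over the circle $|w-\xi|=r$ is then
$$
\int_0^r\mu(B(\xi,\rho))\,\frac{d\rho}\rho\le C(\xi)r.
$$
As $g$ is subharmonic and nonnegative, it follows that $g(w)\le6C(\xi)|w-\xi|$. This gives \eqref{e15} for $|z-x|\le1$. For the remaining $z$ we use $g(w)\le\log^+|w|+C$.

For general $n$, let $E_j(C)$ be the compact set of those $x\in E$ for which \eqref{e15} holds with the constant $C$ whenever $z-x\in\C^j\times\{0\}$. Thus $E_0(C)=E$.

Suppose that $x\in E_{j-1}(C)$, and that the one dimensional inequality holds at $t=0$, with a constant $C'$, for the set $\{t:x+te_j\in E_{j-1}(C)\}$. Let $w\in\C^{j-1}\times\{0\}$. On that set the polynomial $t\mapsto P(x+w+te_j)$ is bounded by $e^{CR|w|}\sup_E|P|$. Therefore $x\in E_j(C+C')$.

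By the case $n=1$ and Fubini's theorem, almost every point of $E_{j-1}(C)$ thus lies in some $E_j(C'')$. Induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By linearity and iteration it suffices to treat $Y(\xi)=i\xi_j$. We may assume $c_0=0$. Denote the two partial sums by $\sigma_R$ and $\tilde\sigma_R$. By Egorov's theorem we may assume that $E$ is compact and that $\sigma_R$ converges uniformly in $E$. It is enough to prove the convergence of $\tilde\sigma_R$ a.e.\ in a nonempty compact set $F\subset E$ on which \eqref{e15} holds with a fixed constant.

Let $d=\dist(\cdot,F)$. Then $|\sigma_R(y)|\le Ce^{CRd(y)}$. In particular $|c_\nu|\le Ce^{C|\nu|}$, so the Gauss means
$$
u(y,s)=\sum_\nu c_\nu e^{i\nu\cdot y-s|\nu|^2}=\int_0^\infty\sigma_R(y)\,2Rs\,e^{-sR^2}dR
$$
define a temperature, and $|u|\le Ce^{Kd^2/s}$ for some $K$. The derivatives of $u$ decay exponentially as $s\to\infty$. Hence Lemma~\ref{L4}(i) gives
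$$
\|\omega s\nabla^2u\|_{2,H}<\infty,\qquad\omega=e^{-K'd^2/\min\{s,1\}}.
$$
The Gauss means of the conjugate series are $\tilde u_s=\pi^{-1/2}\int_0^\infty\partial_ju_{s+t}\,t^{-1/2}dt$. Thus
$$
\sqrt s\,\nabla\tilde u(y,s)=\pi^{-1/2}\int_1^\infty\lambda s\,\nabla\partial_ju(y,\lambda s)\,\frac{d\lambda}{\lambda\sqrt{\lambda-1}}.
$$
Since $\omega$ is nondecreasing in $s$, Minkowski's inequality gives $\|\omega\sqrt s\,\nabla\tilde u\|_{2,H}<\infty$. By Lemma~\ref{L4}(ii), $\lim_{s\to0}\tilde u(x,s)$ exists a.e.\ in $F$.

It remains to pass from Gauss means to partial sums. Fix $x\in F$. For $R>R_0\ge1$, Cauchy's estimate and \eqref{e15} give
$$
|\partial_j\sigma_R(x)|\le|\partial_j\sigma_{R_0}(x)|+CR\sup_E|\sigma_R-\sigma_{R_0}|.
$$
Hence $\tau(R)=\partial_j\sigma_R(x)/R$ is bounded and tends to $0$. Summation by parts gives
$$
\tilde\sigma_R(x)=\tau(R)+\int_0^R\tau(\rho)\,\frac{d\rho}\rho .
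$$
So for each $\lambda>0$ the difference $\tilde\sigma_{\lambda R}(x)-\tilde\sigma_R(x)$ tends to $0$ as $R\to\infty$, and it is bounded by $C(1+|\log\lambda|)$. By dominated convergence,
$$
\tilde u(x,R^{-2})-\tilde\sigma_R(x)=\int_0^\infty\big(\tilde\sigma_{\lambda R}(x)-\tilde\sigma_R(x)\big)\,2\lambda e^{-\lambda^2}d\lambda\to0.
$$
Thus $\tilde\sigma_R$ converges a.e.\ in $F$.
\end{proof}

\section{Final remarks and comments}\label{S7}

\subsection{The set $E_\eta$}
Theorem~\ref{T1} fails with $E$ in place of $E_\eta$. If $f\in C_0^\infty$ is odd and $\nabla f(0)\ne0$, then $Sf$ is continuous and $Sf(0)=0$. So no inequality $\|\nabla f\|_{L^p(E)}\le C\|Sf\|_{L^p(E)}$ can hold for all small balls $E$ centered at $0$.

On the other hand, Theorem~\ref{T1} with $E=\{Sf\le\lambda\}$, together with \eqref{e2}, gives
$$
\int_{\R^n}\min\{|Df|,\lambda\}^p\le C(n,p)\int_{\R^n}\min\{Sf,\lambda\}^p,\qquad\lambda>0.
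$$
Here $Df$ is the approximate gradient, with $|Df|=\infty$ where it does not exist. Thus the lower bound of Theorem~\ref{THL} survives truncation at any height.

\subsection{Hidden oscillation}
For $n\ge2$ there is a bounded continuous function $f$ with $Tf<\infty$ a.e.\ which is $L^1$-differentiable only on a null set.

Let $\varphi_k\not\equiv0$ be a smooth $1$-periodic function on $\R$ with $0\le\varphi_k\le1$, vanishing at distance more than $2^{-k}$ from $\Z$. Put
$$
f_k(x)=\eps_k\varphi_k(x_1/r_k)\cos(\lambda_kx_1),\qquad A_k=\{x:\dist(x_1/r_k,\Z)\le2^{1-k}\}.
$$
Let $r_0=1$, and choose the parameters inductively. First set $\eps_k=2^{-k}r_{k-1}$. Then take $r_k>0$ so small that
$$
r_k\sum_{j<k}\|\nabla^2f_j\|_\infty\le1,\qquad kr_k\le\eps_k\int_0^1\varphi_k.
$$
Finally take $\lambda_k$ so large that $|f_k|_{B(x,r_k)}\ge c(n)kr_k$ for all $x$, and $Tf_k\le2^{-k}$ outside $A_k$. The last requirement can be met because $f_k=0$ in $B(x,2^{-k}r_k)$ for $x\notin A_k$, while its means over all spheres of radius at least $2^{-k}r_k$ tend uniformly to $0$ as $\lambda_k\to\infty$. Here we use the decay of the Fourier transform of the spherical measure.

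Let $f=\sum_kf_k$. Almost every $x$ lies in only finitely many $A_k$. At such a point $Tf(x)<\infty$, and Taylor's formula for $\sum_{j<k}f_j$ gives
$$
\|f-f(x)\|_{1,B(x,r_k)}\ge(c(n)k-C(x))\,r_k
$$
for large $k$. So $f$ is not $L^1$-differentiable at $x$. By Theorem~\ref{T2}(a) it is nevertheless approximately differentiable a.e.

\subsection{One-sided bounds}
The proof of Lemma~\ref{Lkey} uses bounds on $|v|$ in an essential way. We do not know whether condition (a) of Theorem~\ref{T3} can be weakened, for real $u$, to $\inf_{0<s<1}u(x,s)>-\infty$.

\end{document}
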